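\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\aba}{\mathit{AbC}}
\newcommand{\Fp}{F_{\mathrm{pos}}}
\newcommand{\Fa}{F_{\mathrm{all}}}
\newcommand{\lex}{s^{\mathrm{lex}}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spr}{spread}
\DeclareMathOperator{\Loss}{Loss}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dv}{div}

\title{Which Rule Does Consistency Pick?\\ General Shuffling Consistency and the Optimality of Leximax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If some positions of every ballot are pure noise, will a data-driven choice of voting rule ignore them? Berker, Armstrong, Conitzer, and Shah proposed Aggregation by Consistency ($\aba$), which picks the rule whose outputs on two random halves of the electorate disagree least. They showed that when all positions but the first are shuffled, first-place counts are distinct, and the electorate is large, $\aba$ picks plurality from any finite set of scoring rules containing it.

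We extend this theorem to every set of shuffled positions, with a quantitative version for infinite sets of rules. We then return to the original shuffle and let $\aba$ choose among \emph{all} scoring rules. The natural conjecture that it still picks plurality is true for three alternatives and false for four or more. For large electorates, we determine the picked rules exactly: up to inconsequential tie-breaking, they are the leximax rule of Olympic medal tables, which compares first places, then second places, and so on. We also find the sharp order of the distance from plurality at which a rule can beat it, and show that with tied first-place counts $\aba$ picks plurality or veto according to an explicit inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Imagine a panel whose members each know their favorite proposal but order the others at random. Or imagine that they can recognize the best few and the worst few, and guess in between. A sensible aggregation rule should give equal weight to the positions that were filled by guessing. Can such a rule be found from the ballots alone?

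Berker et al.~\cite{BACS} study this question through \emph{rule picking rules (RPRs)}, which map a profile and a set of candidate rules to the rules that should be used. Their RPR, $\aba$, minimizes the expected disagreement between the two sides of a random split of the voters. The central positive claim of their axiomatic analysis \cite[Theorem~1(2)]{BACS} is that $\aba$ satisfies \emph{plurality-shuffling consistency}, an axiom that all welfare-maximizing RPRs violate. The axiom concerns $k$ copies of a profile in which positions $2,\dots,m$ have been shuffled, and requires that plurality alone be picked once $k$ is large.

This guarantee has three restrictions. It covers one set of shuffled positions, although the motivation given for it applies to any interval. It needs finitely many candidate rules, although the experiments of \cite{BACS} optimize over all scoring vectors. And it excludes ties in first-place counts. We know of no later work that lifts any of them.

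\medskip\noindent\textbf{This paper addresses all three:}
\begin{enumerate}
\item We prove that $\aba$ is shuffling consistent for \emph{every} set of positions. For infinite candidate sets and profiles containing every ranking, the weights it picks for the shuffled positions differ by $O(k^{-1/2})$ (Theorem~\ref{thm:general}).
\item For the original shuffle, we determine exactly what $\aba$ picks from all scoring rules when $k$ is large. Leximax is always picked, and plurality is picked only if $m=3$ (Theorem~\ref{thm:lex}(1)). So the finiteness assumption cannot simply be deleted.
\item We give the guarantee that holds in its place. From any set of scoring rules containing plurality, $\aba$ picks a rule within $O(1/\sqrt{k\log k})$ of plurality, and this order is optimal for $m\ge4$ (Theorem~\ref{thm:lex}(2)).
\item With tied first-place counts, we show that only plurality or veto can be picked from all scoring rules, and that both occur (Theorem~\ref{thm:lex}(3)).
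\end{enumerate}

\section{Overview of the Approach}\label{sec:overview}

As in \cite{BACS}, we treat one pair of alternatives $a,b$ at a time. If $a$ leads overall, the pair contributes to the disagreement only when one side of the split fails to put $a$ ahead.

\paragraph{(1) Averaging improves the exponent} This event is exponentially unlikely in $k$. Averaging the weights of the shuffled positions keeps the lead of $a$ unchanged and removes noise. By convexity, it can only improve the exponent, which is the basis of Theorem~\ref{thm:general}.

\paragraph{(2) Noise can break ties well} Near plurality, exponents no longer separate the rules. For intuition, take $m=4$ and nine voters: for each $l\in\{2,3,4\}$, two rank $a$ first and $b$ in position $l$, and one does the opposite. Suppose one side of the split ties $a$ and $b$ in first places. On that side, the surplus of $a$ over $b$ in positions $2,3,4$ is zero, a permutation of $(1,0,-1)$, or a permutation of $(1,1,-2)$. It is never a permutation of $(-1,-1,2)$. Second places therefore break the tie in favor of $a$ more often than not.

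\paragraph{(3) Overturning a lead does not pay} The same effect recurs at later positions. The main work is to show that an optimal rule uses a later position \emph{only} to break ties. This must be checked even on splits that are exponentially rarer than a tie. We do so by viewing a split as a flow in a network whose nodes are the positions.

\section{Preliminaries}\label{sec:prelim}

A profile $\sigma$ consists of strict rankings of $m\ge3$ alternatives by $n$ voters. For $s\in\mathbb R^m$, the rule $f_s$ awards $s_j$ points for each appearance in position $j$ and outputs the weak ranking by total score. We identify rules with their vectors, normalized when possible. Let $\Fa$ be the set of rules with $\max_j s_j=1$ and $\min_j s_j=0$. Let $\Fp\subset\Fa$ be the set of \emph{positional scoring rules}, those with $1=s_1\ge\dots\ge s_m=0$ (written $F_S$ in \cite{BACS}). The rule $t$-approval has $t$ ones followed by zeros. Plurality is the case $t=1$, with vector $e_1$, and veto is the case $t=m-1$.

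\paragraph{Shuffling} Fix a set $S$ of positions. The profile $\sigma^1$ replaces each voter of $\sigma$ by a \emph{block} of $m!$ voters, whose rankings arise by applying each permutation of the positions in $S$ equally often. The \emph{$k$-shuffling} $\sigma^k$ consists of $k$ copies of $\sigma^1$.

\paragraph{Aggregation by Consistency} Send each voter of $\sigma^k$ to one of two sides by an independent fair coin, and apply $f_s$ to both sides. (An empty side ties everything.) A pair $\{a,b\}$ costs $1$ if the two outputs order it strictly and oppositely, $\frac12$ if at least one output ties it, and $0$ otherwise. Let $D_k^{ab}(s)$ be its expected cost, and let $D_k(s)$ be the sum over all pairs, which is the expected Kendall-Tau distance with ties. Then
\[
\aba(F,\sigma^k)=\operatorname*{argmin}_{s\in F}D_k(s).
\]
The minimum exists even for infinite $F$, since $D_k$ takes finitely many values.

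\section{Axiomatic Analysis of \emph{AbC}}\label{sec:axiom}

\subsection{Shuffling any set of positions}\label{sec:general}

Let $\bar s$ be obtained from $s$ by replacing the entries in $S$ with their mean. A set $F\subseteq\Fa$ is \emph{$S$-closed} if it contains $f_{\bar s}$ whenever it contains $f_s$ and $\bar s$ is not constant. For example, $\Fp$ is $S$-closed for every interval $S$. A rule is \emph{decisive} if its output on $\sigma^1$ has no ties. Write $\spr_S(s)=\max_{j,l\in S}|s_j-s_l|$.

\begin{defn}[Shuffling consistency]\label{def:sc}
An RPR $Z$ satisfies \emph{shuffling consistency} if the following holds for every profile $\sigma$, every nonempty set $S$ of positions, and every finite $S$-closed $F\subseteq\Fa$ with a decisive member: for all large $k$, each rule in $Z(F,\sigma^k)$ gives the same weight to all positions in $S$.
\end{defn}

For $S=\{2,\dots,m\}$, averaging turns every rule of $\Fp$ into plurality. Thus every $F\subseteq\Fp$ containing plurality is $S$-closed, and Definition~\ref{def:sc} includes plurality-shuffling consistency as a special case.

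\subsubsection*{\underline{Main result of Section~\ref{sec:general}}}

\begin{thm}\label{thm:general}
(1) $\aba$ satisfies shuffling consistency.

\noindent(2) Suppose every ranking occurs in $\sigma$, and fix $S$ and a decisive rule $s^0\in\Fa$. There is a constant $C$ such that, for every $k$ and every $S$-closed $F\subseteq\Fa$ containing $s^0$, finite or not, each $s\in\aba(F,\sigma^k)$ has $\spr_S(s)\le C/\sqrt k$.
\end{thm}

We prove this in Appendix~\ref{app:general}. Theorem~\ref{thm:lex}(2) below shows that the exponent $\frac12$ cannot be improved.

\subsection{Picking from all scoring rules}\label{sec:lex}

Now let $S=\{2,\dots,m\}$, and let $p_a$ be the number of voters of $\sigma$ who rank $a$ first. \emph{Leximax} compares two alternatives at the first position in which they appear a different number of times, and prefers the one that appears there more often. On all subprofiles of $\sigma^k$, it coincides with the rule $\lex\in\Fp$ given by
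\[
\lex_j=(kn\,m!+1)^{1-j}\quad(j<m),\qquad \lex_m=0 .
\]

\begin{defn}[Lexicographic rules]
The \emph{depth} of a pair $\{a,b\}$ is $m-2$ if $p_a,p_b>0$, and $1$ otherwise. A rule is \emph{lexicographic on $\sigma^k$} if, on every subprofile of $\sigma^k$, it agrees with leximax on each pair whose counts first differ at a position no greater than its depth.
\end{defn}

\subsubsection*{\underline{Main result of Section~\ref{sec:lex}}}

\begin{thm}\label{thm:lex}
Fix $\sigma$ and let $S=\{2,\dots,m\}$. There are constants $c,C>0$ such that the following hold for all large $k$.

\noindent(1) If the $p_a$ are distinct, then $\aba(\Fp,\sigma^k)$ is exactly the set of rules in $\Fp$ that are lexicographic on $\sigma^k$. It contains leximax, and it contains plurality if and only if $m=3$. For $m=3$, this holds for every $k\ge1$.

\noindent(2) If the $p_a$ are distinct and $m\ge4$, then $D_k(s)>D_k(e_1)$ for every $s\in\Fp$ with $s_2\ge C/\sqrt{k\log k}$. If moreover all $p_a$ are positive, then $D_k(s)<D_k(e_1)$ for every $s=(1,\varepsilon,0,\dots,0)$ with $0<\varepsilon\le c/\sqrt{k\log k}$.

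\noindent(3) If the set $\mathcal T$ of pairs with $p_a=p_b$ is nonempty, then $\aba(\Fp,\sigma^k)$ contains no rule other than plurality and veto. It consists of plurality alone if
\[
\sum_{\{a,b\}\in\mathcal T}p_a^{-1/2}\;>\sum_{\{a,b\}\in\mathcal T}\Big(\frac{n-p_a}{m-1}\Big)^{-1/2}
\qquad(\text{with }0^{-1/2}=\infty),
\]
and of veto alone if the reverse strict inequality holds.
\end{thm}

Appendix~\ref{app:lex} contains the proof, which shows in case (1) that leximax is optimal for every pair separately. As an example of (3), first-place counts $(2,2,1)$ lead $\aba$ to pick veto. Hence the no-ties assumption of \cite{BACS} is needed even with two candidate rules.

\section{Additional Related Work}

\paragraph{Error exponents} Our reduction to pairs, and our treatment of an alternative with no first places, follow the proof in \cite{BACS}. That proof compares exponents using explicit binomial tail bounds. Garg et al.~\cite{Garg} use large deviation rates to compare scoring rules when voters are sampled independently from a population. The averaging step behind Theorem~\ref{thm:general} is in the spirit of the Rao--Blackwell theorem, and Lemma~\ref{lem:BR} is a coarse, uniform form of the estimate of Bahadur and Ranga Rao~\cite{BR}.

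\paragraph{Leximax} Kondratev et al.~\cite{KIN} characterize leximax axiomatically under the name generalised plurality. It also appears as a candidate rule in the Olympic experiments of \cite{BACS}. Neither paper proves that it is optimal under random splits.

\paragraph{Equal weights and lattice effects} Proschan~\cite{Proschan} showed that equal weights give the most concentrated average of independent copies of a variable with a symmetric log-concave density. This suggests that plurality should be optimal. The advantage of leximax comes from the lattice and from skewness, much like Simmons' asymmetry of a binomial variable around an integer mean~\cite{Simmons}. We also use Wilkins' bound on skewness~\cite{Wilkins} and a sawtooth correction of the kind introduced by Esseen~\cite{Esseen}.

\section{Conclusions and Future Work}

$\aba$ recognizes shuffled positions wherever they lie. When it may choose any scoring vector and only the top position is informative, it uses the remaining positions solely to break ties, as a medal table does.

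Our results have limits. Like the original axiom, Theorem~\ref{thm:lex}(1) concerns large $k$ when $m\ge4$, and we have neither proved nor refuted it for every $k\ge1$. In Theorem~\ref{thm:general}(2), we do not know how far the assumption that all rankings occur can be relaxed, and a factor $\sqrt{\log k}$ separates the bound from our lower bound. Finally, Theorem~\ref{thm:lex}(3) does not decide between plurality and veto when the two sums are equal.

\appendix
\section{Omitted Proofs}

Throughout, $\sigma$ and $S$ are fixed. The letters $c,C$ denote positive constants, independent of $k$ and $s$, that may change between occurrences. We set $\sgn0=0$.

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}

Let $V$ be the set of voters of $\sigma^1$. For a pair $a,b$ and $i\in V$, let $w_i$ be the score that $i$ gives to $a$ under $s$, minus the score given to $b$. Name the alternatives so that the \emph{margin} $\mu=\sum_iw_i$ is nonnegative. The score difference on the first side is $X=\sum_iw_iB_i$, where the $B_i\sim\mathrm{Bin}(k,\frac12)$ are independent. On the second side it is $k\mu-X$, which has the same law. If $\mu>0$, at most one of the two is nonpositive. Therefore
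\begin{equation}\label{eq:pair}
D_k^{ab}(s)=\begin{cases}2\Pr[X<0]+\Pr[X=0]=1-\mathbb E\sgn X,&\mu>0,\\[2pt] 1-\frac12\Pr[X=0],&\mu=0.\end{cases}
\end{equation}
By Hoeffding's inequality, $D_k$ is exponentially small for any fixed decisive rule.

\begin{lemma}\label{lem:BR}
Fix $\gamma>0$, and consider all $w\in[-1,1]^V$ with $\mu\ge\gamma$ and $\min_iw_i\le-\gamma$. The minimizers $\theta_w$ of $\psi_w(\theta)=\sum_i\log\frac{1+e^{-\theta w_i}}2$ lie in a compact subset of $(0,\infty)$. Uniformly in $w$, for large $k$,
\[
1-\mathbb E\sgn X\asymp k^{-1/2}e^{k\psi_w(\theta_w)} .
\]
\end{lemma}
\begin{proof}
The function $\psi_w$ is strictly convex, has negative slope at $0$, and tends to $\infty$ as $\theta\to\infty$. So $\theta_w$ is positive and continuous in $w$, which ranges over a compact set. Tilt the law of $X$ by $e^{-\theta_wX}$. Then
\[
1-\mathbb E\sgn X=e^{k\psi_w(\theta_w)}\,\widetilde{\mathbb E}\big[e^{\theta_wX}(1-\sgn X)\big].
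\]
Under the tilted law, $X$ is a sum of $k$ independent copies of a bounded centered variable with variance bounded below. By the Berry--Esseen theorem, each unit interval has probability $O(k^{-1/2})$, while $[-C,0)$ has probability at least $k^{-1/2}$ for a large constant $C$. These give the upper and lower bounds.
\end{proof}

Define $\bar w$ from $\bar s$ as $w$ was defined from $s$. On each block, $\bar w$ is constant and equals the average of $w$, so the two have the same margin. Call $s$ \emph{$\gamma$-regular} if every pair has $\mu\ge\gamma$ and $\min_i\bar w_i\notin(-\gamma,0)$.

\begin{prop}\label{prop:average}
For each $\gamma>0$ there is $C_0$ such that $D_k(\bar s)<D_k(s)$ whenever $s\in\Fa$ is $\gamma$-regular and $\varepsilon:=\spr_S(s)\ge C_0/\sqrt k$.
\end{prop}
\begin{proof}
Since $\varepsilon\le1$, we have $k\ge C_0^2$, so $k$ may be assumed large. Fix a pair. Call a block \emph{active} if it places $a$ or $b$ in $S$. On an active block, $w$ takes two values at least $\varepsilon$ apart, and $|w_i-\bar w_i|\le\varepsilon$. Elsewhere $w=\bar w$. If no block is active, then $D_k^{ab}(s)=D_k^{ab}(\bar s)$. Otherwise there are two cases.

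\noindent\textbf{Case 1:} $\min_i\bar w_i\le-\gamma$. Then Lemma~\ref{lem:BR} applies to both $w$ and $\bar w$. The function $\log(1+e^{-x})$ is strongly convex on bounded intervals, so Jensen's inequality on each block gives
\[
\psi_w(\theta_w)\ge\psi_{\bar w}(\theta_w)+c\varepsilon^2\ge\psi_{\bar w}(\theta_{\bar w})+c\varepsilon^2 .
\]
Thus $D_k^{ab}(s)/D_k^{ab}(\bar s)\ge ce^{ck\varepsilon^2}$, which exceeds $1$ if $C_0$ is large.

\noindent\textbf{Case 2:} $\bar w\ge0$. The set $V_+=\{i:\bar w_i>0\}$ is nonempty, and $D_k^{ab}(\bar s)=2^{-k|V_+|}$. Put $Y=\sum_{i\notin V_+}w_iB_i$. If all active blocks lie in $V_+$, then $Y=0$ and $D_k^{ab}(s)\ge\Pr[X=0]\ge2^{-k|V_+|}$. Otherwise $Y$ has mean zero, variance at least $ck\varepsilon^2$, and is a sum of independent terms bounded by $\varepsilon$. For large $C_0$, Berry--Esseen gives $\Pr[Y<-1]\ge\frac14$. If $Y<-1$ and $\sum_{i\in V_+}B_i=1$, then $X<0$. Hence $D_k^{ab}(s)\ge\frac k2\,2^{-k|V_+|}>D_k^{ab}(\bar s)$.

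So no pair favors $s$. A pair that some voter places entirely within $S$ has an active block on which $\bar w=0$, and for that pair the inequality is strict in either case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) By \eqref{eq:pair}, a rule that is not decisive has $D_k\ge\frac12$, so it is not picked for large $k$. Each decisive rule is $\gamma$-regular for some $\gamma$, and its average lies in $F$. Apply Proposition~\ref{prop:average} to the finitely many decisive rules in $F$ of positive spread.

(2) It suffices to treat large $k$. A picked rule $s$ has $D_k(s)\le D_k(s^0)\le e^{-c_0k}$ for some fixed $c_0>0$. Suppose one of its margins is at most $\gamma$. Since every ranking occurs, some voter $i$ has $w_i=-1$. The variable $X+B_i$ is independent of $B_i$ and symmetric about $k(1+\mu)/2$, so
\[
D_k(s)\ge\tfrac12\Pr[X\le0]\ge\tfrac14\Pr[B_i\ge k(1+\gamma)/2]>e^{-c_0k}
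\]
for a small constant $\gamma$ and large $k$. This is a contradiction, so all margins exceed $\gamma$. Hence $\max\bar s-\min\bar s\ge\gamma/|V|$. As every ranking occurs, each pair has $\min_i\bar w_i\le-\gamma/|V|$. Thus $s$ is $(\gamma/|V|)$-regular, and Proposition~\ref{prop:average} bounds its spread.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lex}}\label{app:lex}

The three parts are Propositions~\ref{prop:lex}, \ref{prop:resolution}, and~\ref{prop:ties}, respectively. From now on $S=\{2,\dots,m\}$ and $s\in\Fp$.

Fix a pair with $p_a\ge p_b$. Let $n_{il}$ count the voters of $\sigma^1$ who put $a$ in position $i$ and $b$ in position $l$. For distinct $i,l\ge2$,
\[
n_{1l}=p:=\frac{m!\,p_a}{m-1},\qquad n_{l1}=q:=\frac{m!\,p_b}{m-1},\qquad n_{il}=r:=\frac{m!\,(n-p_a-p_b)}{(m-1)(m-2)} .
\]
The margin is $(p-q)\sum_l(1-s_l)$, which is positive exactly when $p_a>p_b$. Until Proposition~\ref{prop:ties}, assume that the first-place counts are distinct.

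We have $X=s\cdot\xi$, where $\xi=\sum_{i\ne l}B_{il}(e_i-e_l)$ with independent $B_{il}\sim\mathrm{Bin}(kn_{il},\frac12)$. The coordinate $\xi_j$ is the surplus of $a$ over $b$ in position $j$ on the first side. Put $P(x)=\Pr[\xi=x]$ and $\Delta(x)=P(x)-P(-x)$. Note that $P$ is invariant under permutations of the coordinates $2,\dots,m$. Define
\begin{gather*}
E_j=\Big\{y\in\mathbb R^m:\ \sum_iy_i=0,\ y_1=\dots=y_{j-1}=0\Big\},\qquad L_j=E_j\cap\mathbb Z^m,\\
G_j(s)=\sum_{x\in L_j}P(x)\sgn(s\cdot x),\qquad
\Loss_j(s)=\sum_{x\in L_j,\ x_j>0}\Delta(x)\big(1-\sgn(s\cdot x)\big).
\end{gather*}
Then $D_k^{ab}=1-G_1$, and $G_{m-1}=0$ by symmetry. Pairing $x$ with $-x$ gives
\begin{equation}\label{eq:rec}
G_j(s)=G_j(e_j)+G_{j+1}(s)-\Loss_j(s).
\end{equation}
A \emph{$j$-inversion} of $s$ is a point $x\in L_j$ with $x_j>0$, $s\cdot x\le0$, and $P(x)+P(-x)>0$. Only $j$-inversions contribute to $\Loss_j$, and $\lex$ has none. A rule is lexicographic exactly when no pair has a $j$-inversion with $j$ at most its depth.

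\begin{lemma}\label{lem:easy}
If $q=0$ or $m=3$, then for every $k\ge1$ the maximizers of $G_1$ are the rules with no $1$-inversion.
\end{lemma}
\begin{proof}
By \eqref{eq:rec}, it suffices to show that $G_2=0$ and that $\Delta(x)>0$ whenever $x_1>0$ and $P(x)+P(-x)>0$. If $q=0$, then $\xi_1\ge0$, and $\xi$ is symmetric given $\xi_1=0$. Both claims follow.

Let $m=3$, so that $G_2=0$. We have $\xi=Z_2(e_1-e_2)+Z_3(e_1-e_3)+Y(e_2-e_3)$ with $Z_2,Z_3,Y$ independent, $Y$ symmetric, and $\Pr[Z_l=z]$ proportional to $f(z)=\binom{kp+kq}{kq+z}$. It suffices to show $f(z_2)f(z_3)>f(-z_2)f(-z_3)$ when $z_2+z_3>0$ and the right side is positive. In that case $|z_2|,|z_3|\le kq$. On this range, $\log(f(z)/f(-z))$ is odd. It is also strictly increasing, because its increments are
\[
\log\frac{(kp-z)(kp+z+1)}{(kq-z)(kq+z+1)}>0 .
\]
So its values at $z_2$ and $z_3$ have a positive sum.
\end{proof}

In Lemmas~\ref{lem:local}--\ref{lem:costly}, we assume $m\ge4$ and $p>q>0$. Then also $r>0$, since at most one alternative has no first places.

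\subsubsection*{\underline{Local estimates}}

A \emph{flow} is an antisymmetric array $\omega$ with $-n_{li}\le\omega_{il}\le n_{il}$. Its divergence is $(\dv\omega)_i=\sum_l\omega_{il}$. The divergences of flows form a polytope $K\subset E_1$. A flow that saturates no edge has its divergence in the interior of $K$; in particular, $0$ is interior. Let $J:K\to\mathbb R$ be the Legendre transform of
\[
\Lambda(\phi)=\sum_{i\ne l}n_{il}\log\frac{1+e^{\phi_i-\phi_l}}2 .
\]
It is convex, continuous on the polytope $K$, and analytic in its interior. The two terms of $\Lambda$ for an edge $\{i,l\}$ have a conjugate with derivative $\log\frac{n_{li}+z}{n_{il}-z}$, which we call the cost of sending $z$ along that edge. By convex duality, $J(y)$ is the least total cost of a flow with divergence $y$. To write this out, set
\[
\theta=\log\frac pq,\qquad \kappa=\frac{p-q}{p+q}\in(0,1),\qquad r_0=\frac{2pq}{p+q},\qquad H_\kappa(z)=\int_0^z2\artanh\frac{u}{1+\kappa u}\,du .
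\]
Let $r_{il}=r_0$ for edges at node $1$, and $r_{il}=r$ otherwise. Then
\begin{equation}\label{eq:flow}
J(y)=J(0)-\theta y_1+\min_{\dv\omega=y}\mathcal E_\kappa(\omega),\qquad
\mathcal E_\kappa(\omega)=\sum_{l\ge2}r_0H_\kappa\Big(\frac{\omega_{1l}}{r_0}\Big)+\sum_{2\le i<l}rH_0\Big(\frac{\omega_{il}}r\Big).
\end{equation}
The function $\mathcal E_\kappa$ is strongly convex. So the optimal flow is unique, and the minimum is at least $c|y|^2$.

We have $H_\kappa(z)=z^2-\frac23\kappa z^3+O(z^4)$. Put $2\alpha=r_0+(m-1)r$. For $y\in E_2$, the quadratic part of $\mathcal E_\kappa$ is minimized by $\omega_{il}=r_{il}(y_i-y_l)/(2\alpha)$. The true minimizer differs from this by $O(|y|^2)$, which changes the value by $O(|y|^4)$. Hence
\begin{equation}\label{eq:taylor}
J(y)=J(0)+\frac{|y|^2}{2\alpha}+\beta\sum_iy_i^3+O(|y|^4)\quad(y\in E_2),\qquad \beta=\frac{\kappa r_0}{12\alpha^3}>0 .
\end{equation}

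\begin{lemma}\label{lem:local}
(a) The support of $P$ is $L_1\cap kK$, and on it $\log P(x)=-kJ(x/k)+O(\log k)$.

\noindent(b) There are $\varepsilon_0>0$ and functions $A_0,A_1,A_2$, analytic near $0$ and symmetric in the coordinates $2,\dots,m$, such that uniformly for $x\in L_1$ with $|x|\le\varepsilon_0k$,
\[
\log P(x)=-kJ(x/k)-\tfrac{m-1}2\log k+\sum_{i=0}^2k^{-i}A_i(x/k)+O(k^{-3}).
\]
(c) Along each lattice line of direction $e_i-e_l$, the values of $P$ are log-concave with no internal zeros.
\end{lemma}
\begin{proof}
(a) The array $(B_{il}-B_{li})/k$ is a flow with divergence $\xi/k$. It takes polynomially many values, and by Stirling's formula each has probability $\exp(-k\cdot\text{cost}+O(\log k))$. By integrality of network flows, the optimal flow for $x/k$ can be rounded to multiples of $1/k$, keeping its divergence and moving each entry by at most $1/k$. This changes its cost by $O(\log k/k)$.

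(b) This is the standard saddle-point expansion. Let $y=x/k$ and $\phi=\nabla J(y)$. Fourier inversion over the torus dual to $L_1$, with normalized Haar measure, gives
\[
P(x)=e^{-kJ(y)}\int\exp\big(k[\Lambda(\phi+\mathrm it)-\Lambda(\phi)-\mathrm it\cdot y]\big)\,dt .
\]
The integrand is the $k$th power of the characteristic function of a centered tilted law. Since all $n_{il}>0$, it has modulus $1$ only at the origin of the torus. There the phase is stationary, with negative definite Hessian. The method of stationary phase \cite[Theorem~7.7.5]{Hormander} expands the integral as $k^{-(m-1)/2}(a_0+a_1/k+a_2/k^2+O(k^{-3}))$, uniformly for $y$ near $0$. The coefficients are analytic in the derivatives of $\Lambda$ at $\phi$, they inherit its symmetry, and $a_0>0$. Now take logarithms.

(c) Up to a shift and a constant factor, $P$ is the coefficient array of $\prod_{i<l}(z_i+z_l)^{k(n_{il}+n_{li})}$. This polynomial is stable, meaning that it is nonzero when all variables lie in the open upper half-plane. Differentiating or setting a variable to zero yields a stable or zero polynomial \cite[Lemma~2.4]{Wagner}. So the coefficients along the line are those of a real-rooted (or zero) polynomial. They are nonnegative, and the claim follows from Newton's inequalities.
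\end{proof}

We record three consequences. Let $J_3$ be the cubic Taylor term of $J$ at $0$. First, (a), (b), and \eqref{eq:flow} give
\begin{equation}\label{eq:gauss}
P(x)\le CP(0)e^{\theta x_1-c|x|^2/k}\ \text{ on }L_1,\qquad P(x)\ge cP(0)e^{\theta x_1-C|x|^2/k}\ \text{ if also }|x|\le\varepsilon_0k .
\end{equation}
Second, by symmetry the linear part of each $A_i$ is a multiple of $y_1$. So for $|x|\le\varepsilon_0k$,
\begin{equation}\label{eq:odd}
\lambda(x):=\log\frac{P(x)}{P(-x)}=\big(2\theta+O(1/k)\big)x_1-\frac{2J_3(x)}{k^2}+O\Big(\frac{|x|^3}{k^3}+\frac{|x|^5}{k^4}\Big).
\end{equation}
Third, put
\[
h=(\alpha k)^{-1/2},\qquad g(y)=-e^{-|y|^2/2}\sum_iy_i^3 .
\]
For $x\in L_2$ with $|hx|\le\log k$, part (b) with \eqref{eq:taylor} and \eqref{eq:odd} gives
\[
\Delta(x)=2\sqrt{P(x)P(-x)}\,\sinh\frac{\lambda(x)}2=2\beta\alpha^2hP(0)\big[g(hx)+O(h^2e^{-|hx|^2/4})\big].
\]
By \eqref{eq:gauss}, the other points of $L_2$ have total mass smaller than $P(0)$ times any power of $h$. Write $d=m-j=\dim E_j$. For $j\ge2$, we obtain
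\begin{equation}\label{eq:G}
G_j(s)=\beta\alpha^2hP(0)\big[\Sigma_j(s)+O(h^{2-d})\big],\qquad \Sigma_j(s)=\sum_{x\in L_j}g(hx)\sgn(s\cdot x).
\end{equation}

\subsubsection*{\underline{Locating the maximizers}}

Normalize Lebesgue measure on $E_j$ so that $L_j$ has covolume $1$. Riemann sums converge uniformly over half-spaces, so uniformly in $s$,
\begin{equation}\label{eq:riemann}
h^d\,\Sigma_j(s)=I_j(s)+o(1),\qquad I_j(s)=\int_{E_j}g(y)\sgn(s\cdot y)\,dy .
\end{equation}
Let $u\in E_j$ be a unit vector and $Y$ a standard Gaussian in $E_j$. Given $u\cdot Y=T$, the coordinate $Y_i$ with $i\ge j$ has mean $Tu_i$ and variance $\frac d{d+1}-u_i^2$. So $\sum_iY_i^3$ has conditional mean $(T^3-3T)\sum_iu_i^3$. It follows that $I_j(u)$ is a fixed positive multiple of $\sum_iu_i^3$, and that for bounded measurable $\chi$,
\begin{equation}\label{eq:push}
\int_{E_j}g(y)\chi(u\cdot y)\,dy=\frac{I_j(u)}2\int_{\mathbb R}\chi(T)(3T-T^3)e^{-T^2/2}\,dT .
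\end{equation}
At a critical point of $\sum_iu_i^3$ on the unit sphere, the entries $u_j,\dots,u_m$ take two values. If the larger one occurs $t$ times, the sum is $(d+1-2t)/\sqrt{(d+1)t(d+1-t)}$, which decreases in $t$. This recovers Wilkins' bound~\cite{Wilkins} in the following form.

\begin{itemize}
\item[($*$)] If $d\ge2$, then among unit vectors of $E_j$ with $u_j\ge\dots\ge u_m$, the function $I_j$ is maximized only at the normalized projection of $e_j$, and its maximum is positive.
\end{itemize}

If $s$ is not constant on $\{j,\dots,m\}$, then on $E_j$ the form $s\cdot x$ is a positive multiple of
\[
x_j+\delta\,v\cdot x,\qquad\text{where }\delta\ge0,\quad v\in E_{j+1},\quad |v|=1,\quad v_{j+1}\ge\dots\ge v_m .
\]
Let $v^*$ be the normalized projection of $e_{j+1}$ onto $E_{j+1}$. The vector $\lex$ has $\delta\asymp1/k$ and $v\to v^*$. For $j=1$ we have $\delta\asymp s_2$.

\begin{lemma}\label{lem:first}
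Let $j=1$ and $W=P(0)h^{2-m}$. There are $c_1,C_1>0$ such that, uniformly as $k\to\infty$:

\noindent(a) $G_2(s)=\beta\alpha^2hW(I_2(v)+o(1))$ if $\delta>0$, and $G_2(s)=0$ if $\delta=0$;

\noindent(b) $\Loss_1(s)\ge-o(hW)$;

\noindent(c) $\Loss_1(s)\ge ck^{-1/4}W$ if $\delta\ge C_1/\sqrt{k\log k}$;

\noindent(d) $\Loss_1(s)\le o(hW)$ if $0<\delta\le c_1/\sqrt{k\log k}$.
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:G} and \eqref{eq:riemann}. For (b), let $x_1\ge1$. If $|hx|\le\log k$, then \eqref{eq:odd} gives $\lambda(x)\ge\theta$, so $\Delta(x)\ge cP(x)$. The remaining points have $\Delta(x)\ge-P(-x)$, and by \eqref{eq:gauss} these $P(-x)$ sum to $o(hW)$.

For (c), consider the points of $L_1$ with $x_1=1$ within distance $\sqrt k$ of $-(C_1^{-1}\sqrt{k\log k}+2\sqrt k)\,v$. There are at least $ch^{2-m}$ of them, and all are inversions. If $C_1$ is large, \eqref{eq:gauss} gives each of them $P(x)\ge k^{-1/4}P(0)$. Combine this with the proof of (b).

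For (d), an inversion with $x_1=t$ has $|x|\ge t/\delta$, and so $t\le\delta^2|x|^2=o(|x|^2/k)$. By \eqref{eq:gauss}, $\Loss_1(s)\le CW\sum_{t\ge1}e^{-ct^2/(\delta^2k)}$. This is $O(W/k)$ if $c_1$ is small.
\end{proof}

\begin{lemma}\label{lem:locate}
Let $1\le j\le m-2$, and for each $k$ let $s$ maximize $G_j$ over $\Fp$. For large $k$, the vector $s$ is not constant on $\{j,\dots,m\}$, and $\delta\to0$. If $j\le m-3$, then moreover $0<\delta=o(h)$ and $v\to v^*$.
\end{lemma}
\begin{proof}
Let $j=1$. By \eqref{eq:rec}, $G_2(s)-\Loss_1(s)\ge G_2(\lex)$. Lemma~\ref{lem:first}(a),(c) give $\delta=o(h)$. Lemma~\ref{lem:first}(a),(b) and ($*$) give $\delta>0$ and $v\to v^*$.

Let $j\ge2$. The first assertion follows from \eqref{eq:G}, \eqref{eq:riemann}, and ($*$). For the second, assume $j\le m-3$. We compute the next term of $\Sigma_j$ along any sequence of vectors with $\delta\to0$.

Let $\saw t=t-\lfloor t\rfloor-\frac12$ for $t\notin\mathbb Z$, and $\saw t=0$ for $t\in\mathbb Z$. For a Schwartz function $\Psi$ and real $t_0$, Euler--Maclaurin summation gives
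\[
\sum_{t\in\mathbb Z}\Psi(ht)\sgn(t+t_0)=\frac1h\int\Psi(u)\sgn(u+ht_0)\,du-2\saw{t_0}\Psi(-ht_0)+O\Big(h\int|\Psi''|\Big).
\]
Write $x\in L_j$ as $t(e_j-e_m)+z$ with $z\in L_{j+1}$. Then $s\cdot x$ has the sign of $t+\delta'v\cdot z$, where $\delta'=\delta/(1-\delta v_m)$. Apply the formula with $\Psi(u)=g(u(e_j-e_m)+hz)$ and $t_0=\delta'v\cdot z$, and sum over $z$. The integral is a Schwartz function of $hz$, uniformly in $\delta'$ and $v$. By Poisson summation, the first terms therefore sum to $h^{-d}I_j(s)+O(1)$. The error terms sum to $O(h^{2-d})$, and $\Psi(-ht_0)=g(hz)+O(\delta e^{-|hz|^2/4})$. Thus
\begin{equation}\label{eq:second}
\Sigma_j(s)=h^{-d}I_j(s)+h^{1-d}\big(Q+o(1)\big),\qquad Q=-2h^{d-1}\sum_{z\in L_{j+1}}\saw{\delta'v\cdot z}\,g(hz).
\end{equation}
If $\delta=0$, then $Q=0$. Otherwise, pass to a subsequence with $\delta/h\to\tau\in[0,\infty]$ and $v\to v_\infty$. We claim that $Q\to\Theta(\tau)I_{j+1}(v_\infty)$, where $\Theta(0)=1$ and $0\le\Theta(\tau)<1$ for $\tau>0$.

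\noindent\textbf{Case 1:} $\tau=0$. For bounded $hz$ we have $-2\saw{\delta'v\cdot z}=\sgn(v\cdot z)+o(1)$. So $\Theta(0)=1$.

\noindent\textbf{Case 2:} $\tau=\infty$. A step of $e_{j+1}-e_m$ increases $\delta'v\cdot z$ by some $\eta\asymp\delta$. Cut each lattice line in this direction into runs of $\lfloor1/\eta\rfloor$ points. On a run, the sawtooth sums to $O(1)$, while $hz$ moves by $O(h/\eta)$. Hence $Q=O(\eta+h/\eta)\to0$, and $\Theta(\infty)=0$.

\noindent\textbf{Case 3:} $0<\tau<\infty$. Here $Q$ tends to $-2\int_{E_{j+1}}\saw{\tau v_\infty\cdot y}g(y)\,dy$. Use \eqref{eq:push}, and integrate by parts with the antiderivative $(T^2-1)e^{-T^2/2}$. Together with Poisson summation, this gives
\[
\Theta(\tau)=\sum_{t\in\mathbb Z}\Big(1-\frac{t^2}{\tau^2}\Big)e^{-t^2/(2\tau^2)}=(2\pi)^{5/2}\tau^3\sum_{t\in\mathbb Z}t^2e^{-2\pi^2t^2\tau^2}.
\]
The first expression is less than $1$ for $\tau\le1$. The second is positive, and it is decreasing for $\tau\ge1$. This proves the claim.

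For $\lex$, we have $I_j(\lex)=I_j(e_j)+O(h^2)$ and $Q\to I_{j+1}(v^*)$. For a maximizer, $I_j(s)\le I_j(e_j)$. So \eqref{eq:G} and \eqref{eq:second} force $\liminf Q\ge I_{j+1}(v^*)$ for the maximizers. Since $\dim E_{j+1}\ge2$, ($*$) shows that $\delta>0$ eventually, and that every subsequence as above has $\tau=0$ and $v_\infty=v^*$.
\end{proof}

\subsubsection*{\underline{Ruling out inversions}}

We need two facts about flows. The first says that one sink fed by several sources is cheaper than one source feeding several sinks.

\begin{lemma}\label{lem:sink}
Let $j\le m-3$, and let $y\in K\cap E_{j+1}$ have $y_{j+1}>0$. Then some $y'\in E_{j+1}$ in the interior of $K$ has $y'_{j+1}<-y_{j+1}$ and $J(y')<J(y)$.
\end{lemma}
\begin{proof}
We compare both points with the symmetric network obtained by replacing $H_\kappa$ with $H_0$ and keeping $r_0$. Its cost is $\mathcal E_0$. Let $\nu=m-j-1\ge2$. For $0<T<1$, put $t_1=2\artanh T$ and $t_2=2\artanh(T/\nu)$, and define
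\[
\phi_i=0\ \ (i\le j),\qquad\phi_{j+1}=t_1,\qquad\phi_i=-t_2\ \ (i>j+1),\qquad \omega^0_{il}=r_{il}\tanh\frac{\phi_i-\phi_l}2 .
\]
Then $y^0=\dv\omega^0$ lies in $E_{j+1}$. As $T$ runs from $0$ to $1$, the entry $y^0_{j+1}$ runs from $0$ to $r_0+(m-2)r$. Since $y_{j+1}\le q+(m-2)r$ and $q<r_0$, we can choose $T$ with $y^0_{j+1}=y_{j+1}$. Then $\phi\cdot y^0=\phi\cdot y$. The array $-\omega^0$ is a flow that saturates no edge, because $r_0T<p$ and $r_0T/\nu<q$.

The convex conjugate $H_\kappa^*$ vanishes at $0$ and has derivative $\tanh(t/2)/(1-\kappa\tanh(t/2))$. We claim that
\begin{align}
H_\kappa(T)+\nu H_\kappa(-T/\nu)&<H_0(T)+\nu H_0(T/\nu),\label{eq:primal}\\
H^*_\kappa(-t_1)+\nu H^*_\kappa(t_2)&<H^*_0(t_1)+\nu H^*_0(t_2).\label{eq:dual}
\end{align}
All four sides vanish at $T=0$, so it suffices to compare derivatives in $T$. For \eqref{eq:primal}, we need
\[
\artanh\frac T{1+\kappa T}+\artanh\frac T{\nu-\kappa T}<\artanh T+\artanh\frac T\nu .
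\]
Both arguments on the left are less than $T$. Their sum is less than $T+T/\nu$, since $(1+\kappa T)(\nu-\kappa T)>\nu$. The inequality follows because $\artanh$ is convex and strictly increasing on $[0,1)$. For \eqref{eq:dual}, the derivative of the right side minus the left is
\[
2\kappa T^2\left[\frac1{(1-T^2)(1+\kappa T)}-\frac1{(\nu^2-T^2)(1-\kappa T/\nu)}\right].
\]
This is positive, as $\nu^2-T^2>4(1-T^2)$, $1-\kappa T/\nu>\frac12$, and $1+\kappa T<2$.

Put $\mathcal E^*_\kappa(\phi)=\sum_{l\ge2}r_0H^*_\kappa(\phi_1-\phi_l)+\sum_{2\le i<l}rH_0^*(\phi_i-\phi_l)$. Fenchel's inequality holds on every edge, with equality for $\omega^0$ in the symmetric network. With \eqref{eq:primal} and \eqref{eq:dual}, this gives
\[
J(-y^0)-J(0)\le\mathcal E_\kappa(-\omega^0)<\mathcal E_0(\omega^0)=\phi\cdot y^0-\mathcal E_0^*(\phi)<\phi\cdot y-\mathcal E^*_\kappa(\phi)\le J(y)-J(0).
\]
Take $y'=-(1+\eta)y^0$ for a small $\eta>0$.
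\end{proof}

\begin{lemma}\label{lem:bridge}
If $\zeta=\rho(e_m-e_{m-1})\in K$ with $\rho>0$, then the optimal flow for $\zeta$ has $\omega_{m,m-2}>\omega_{m-2,m-1}$.
\end{lemma}
\begin{proof}
By uniqueness, $\omega$ is symmetric in the nodes $2,\dots,m-2$, and so it vanishes between them. For each such node $i$, conservation gives $\omega_{i,m-1}=\omega_{mi}+\omega_{1i}$. Suppose for a contradiction that $\omega_{1i}\ge0$.

The largest feasible $\rho$ is $q+(m-2)r$. It is attained by saturating the edges out of $m$ and forwarding everything to $m-1$. If $\rho$ has this value, then $\omega_{mi}=r$ and $\omega_{m1}=q$. This forces $\omega_{i,m-1}=r$, $\omega_{1i}=0$, and $\omega_{1,m-1}=q<p$. Since $H_0'(1)=\infty$, rerouting a little flow from $i\to m-1$ to $i\to1\to m-1$ lowers the cost, a contradiction.

Otherwise $\zeta$ is interior to $K$. There are then Lagrange multipliers $\phi$ with $\omega_{ll'}=r\tanh\frac{\phi_l-\phi_{l'}}2$ for $l,l'\ge2$, and
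\[
\omega_{1l}=\frac{r_0T_l}{1-\kappa T_l}\ge r_0T_l,\qquad T_l=\tanh\frac{\phi_1-\phi_l}2,
\]
with equality only if $T_l=0$. From $\omega_{1i}\ge0$ and $\omega_{i,m-1}\ge\omega_{mi}$, we get $2\phi_1\ge2\phi_i\ge\phi_{m-1}+\phi_m$. Thus $T_i\ge0$ and $T_{m-1}+T_m\ge0$. Conservation at node $1$ gives $0=\sum_l\omega_{1l}\ge r_0\sum_lT_l\ge0$, so every $T_l$ is zero. Then $\omega=0$, contradicting $\rho>0$.
\end{proof}

\begin{lemma}\label{lem:costly}
Let $1\le j\le m-2$. For large $k$, a maximizer $s$ of $G_j$ that has a $j$-inversion has $\Loss_j(s)>0$.
\end{lemma}
\begin{proof}
We argue along a supposed sequence of counterexamples, passing to subsequences freely. Lemma~\ref{lem:locate} applies to this sequence.

\smallskip\noindent\textbf{Case 1:} $j\le m-3$. Take any $t=t(k)\ge1$ for which there is an inversion with $x_j=t$. Put
\[
R=t/\delta,\qquad\Omega=\{x\in L_j:\ x_j=t,\ -v\cdot x\ge R\}.
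\]
It suffices to show that $\Omega$ contributes a positive amount to $\Loss_j$. Each of its points contributes $\Delta(x)$ or $2\Delta(x)$. We may assume that $P(-x)>0$ for some $x\in\Omega$, since otherwise we are done. Thus $R=O(k)$. From $\delta=o(h)$, we get $hR\to\infty$ and $t=o(hR)=o(\sqrt k)$.

\emph{Suppose $R/k\to\rho>0$.} Choose $x\in\Omega$ maximizing $P(-x)$, and let $-x/k\to y$. Then $y\in K\cap E_{j+1}$ and $v^*\cdot y\ge\rho$. On $E_{j+1}$, the form $v^*\cdot y$ is a positive multiple of $y_{j+1}$. So Lemma~\ref{lem:sink} provides an interior point $y'$ with $-v^*\cdot y'>\rho$ and $J(y')<J(y)$. A point $x'=ky'+o(k)$ of $L_j$ with $x'_j=t$ lies in $\Omega$. By Lemma~\ref{lem:local}(a), $P(x')$ is exponentially larger than $\sum_{x\in\Omega}P(-x)$, as required.

\emph{Suppose $R/k\to0$.} By \eqref{eq:taylor} and ($*$), $J_3(-v^*)<0$. Fix a small $\eta>0$ such that $J_3(x)\le-c|x|^3$ on the cone $\mathcal C=\{x\in E_1:-v^*\cdot x\ge|x|/(1+3\eta)\}$. Points of $\Omega$ have $x_1\ge0$. So \eqref{eq:odd} gives a constant $\varepsilon_1>0$ such that, for $x\in\Omega$ with $|x|\le\varepsilon_1k$,
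\[
\lambda(x)\ge-Ch|hx|^3,\qquad\text{and}\qquad\lambda(x)\ge ch|hx|^3\ \text{ if }x\in\mathcal C .
\]
Since $v\to v^*$, every $x\in\Omega$ with $\Delta(x)<0$ therefore has $|x|\ge(1+2\eta)R$. It also has $|\Delta(x)|\le Ch|hx|^3P(-x)$, a bound that is trivial for $|x|>\varepsilon_1k$. For a fixed $M$ and $x\in\Omega$ with $|x|\le MR$, Lemma~\ref{lem:local}(b), \eqref{eq:taylor}, and $x_1=o(hR)$ give
\[
P(\pm x)=P(0)\exp\big(-(1+o(1))|hx|^2/2\big).
\]
Choose $M$ large, and bound the points with $|x|>MR$ by \eqref{eq:gauss}. Absorbing powers of $hR$ into the exponent, the negative terms total at most
\[
P(0)\,h^{2-d}\exp\big(-((1+2\eta)^2-o(1))(hR)^2/2\big)
\]
in absolute value. On the other hand, at least $ch^{1-d}$ points of $L_j$ with $x_j=t$ lie within $1/h$ of $-(1+\eta)Rv^*$. They belong to $\Omega\cap\mathcal C$ and have $\Delta(x)\ge chP(x)$. They contribute at least
\[
P(0)\,h^{2-d}\exp\big(-((1+\eta)^2+o(1))(hR)^2/2\big),
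\]
which is larger.

\smallskip\noindent\textbf{Case 2:} $j=m-2$. We show that every inversion $x$ has $\Delta(x)>0$. We may assume $P(-x)>0$. Since $\delta\to0$, the last three coordinates of $x$ are $(t,-u,u-t)$, with $u>0$ and $1\le t=o(u)$.

\emph{Suppose $u/k\to0$.} If $y\in E_{m-2}$ has a zero among its last three coordinates, then $-y$ is obtained by swapping the other two. So on $E_{m-2}$, the odd parts of $J,A_0,A_1,A_2$ vanish on these three lines, and are analytic multiples of $y_{m-2}y_{m-1}y_m=\frac13\sum_iy_i^3$. Lemma~\ref{lem:local}(b) and \eqref{eq:taylor} give
\[
\lambda(x)=(6\beta+o(1))\,\frac{tu(u-t)}{k^2}+O(k^{-3})>0 .
\]

\emph{Suppose $u/k\to\rho>0$.} Put $f_1=e_{m-2}-e_m$ and $f_2=e_{m-2}-e_{m-1}$. Swapping the last two coordinates of $-x$ gives $x'=x-t(f_1+f_2)$, so $P(x')=P(-x)>0$. Hence $\zeta=\lim x'/k=\rho(e_m-e_{m-1})$ lies in $K$. Let $\omega$ be its optimal flow, and put $2\eta=\omega_{m,m-2}-\omega_{m-2,m-1}$, which is positive by Lemma~\ref{lem:bridge}.

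Decreasing $\omega_{m,m-2}$ moves the divergence in direction $f_1$, and increasing $\omega_{m-2,m-1}$ moves it in direction $f_2$. Either change is feasible up to $2\eta$. A change by $\eta$ replaces the entry with the mean of the two entries. So strict convexity of $H_0$ gives
\[
\gamma_1+\gamma_2>0,\qquad\text{where }\gamma_i=\big(J(\zeta)-J(\zeta+\eta f_i)\big)/\eta .
\]
Let $z=k\zeta+o(k)$ be in the support of $P$. Then so is $z+\lfloor\eta k\rfloor f_i$, because each facet inequality of $K$ that tightens in direction $f_i$ is strict at $\zeta+\eta f_i$. Lemma~\ref{lem:local}(c),(a) now give
\[
\log\frac{P(z+f_i)}{P(z)}\ge\frac1{\lfloor\eta k\rfloor}\log\frac{P(z+\lfloor\eta k\rfloor f_i)}{P(z)}=\gamma_i+o(1).
\]
Walk from $x'$ to $x$ by alternating steps $f_1$ and $f_2$. The estimate is uniform along the walk, since $t=o(k)$. Hence $\log(P(x)/P(x'))\ge t(\gamma_1+\gamma_2-o(1))>0$.
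\end{proof}

\subsubsection*{\underline{The three claims}}

\begin{prop}\label{prop:lex}
Part (1) of Theorem~\ref{thm:lex} holds.
\end{prop}
\begin{proof}
Take $m\ge4$, a pair with $q>0$, and $k$ large. We show by downward induction on $j$ that the maximizers of $G_j$ are the rules with no inversion at levels $j,\dots,m-2$. For $j=m-1$, this holds because $G_{m-1}=0$. For smaller $j$, let $s$ maximize $G_j$. By induction $\lex$ maximizes $G_{j+1}$, so \eqref{eq:rec} gives
\[
\Loss_j(s)\le G_{j+1}(s)-G_{j+1}(\lex)\le0 .
\]
By Lemma~\ref{lem:costly}, $s$ has no $j$-inversion. Then $\Loss_j(s)=0$, so $s$ maximizes $G_{j+1}$, and the induction hypothesis covers the later levels. Conversely, \eqref{eq:rec} shows that all rules with no inversion at these levels have the same value of $G_j$.

Together with Lemma~\ref{lem:easy}, this shows for every pair that the minimizers of $D_k^{ab}$ are the rules with no inversion up to the depth of the pair. Leximax minimizes all the $D_k^{ab}$ at once, so a rule minimizes their sum exactly when it is lexicographic.

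For $m=3$, all depths are $1$, so plurality is lexicographic. For $m\ge4$, some pair has depth $m-2\ge2$, and some voter of $\sigma^k$ puts this pair in positions $2$ and $3$. Plurality ties the pair on the subprofile consisting of that voter, so it is not lexicographic.
\end{proof}

\begin{prop}\label{prop:resolution}
Part (2) of Theorem~\ref{thm:lex} holds.
\end{prop}
\begin{proof}
By \eqref{eq:rec}, $D_k^{ab}(s)-D_k^{ab}(e_1)=\Loss_1(s)-G_2(s)$. Recall that $\delta\asymp s_2$. If $s_2\ge C/\sqrt{k\log k}$, this difference is positive for each pair with $q>0$, by Lemma~\ref{lem:first}(a),(c). Such a pair exists. For pairs with $q=0$, the difference is nonnegative by Lemma~\ref{lem:easy}.

For $s=(1,\varepsilon,0,\dots,0)$ we have $v=v^*$, and $I_2(v^*)>0$. If all $p_a$ are positive and $0<\varepsilon\le c/\sqrt{k\log k}$, the difference is negative for every pair, by Lemma~\ref{lem:first}(a),(d).
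\end{proof}

\begin{prop}\label{prop:ties}
Part (3) of Theorem~\ref{thm:lex} holds.
\end{prop}
\begin{proof}
A pair in $\mathcal T$ has margin zero under every rule, so it costs $1-\frac12\Pr[X=0]$. The other pairs have nonnegative cost, which is exponentially small for a fixed rule. Let $N_{ab}(s)$ count the voters of $\sigma^1$ with $w_i\ne0$. For a pair in $\mathcal T$ with $N=N_{ab}(s)>0$, the Erd\H{o}s--Littlewood--Offord inequality~\cite{Erdos} gives
\[
\Pr[X=0]\le2^{-kN}\binom{kN}{\lfloor kN/2\rfloor}=(1+o(1))\sqrt{2/(\pi kN)} .
\]
Equality holds for approval rules, whose nonzero $w_i$ are $1$ and $-1$ equally often.

Suppose some pair in $\mathcal T$ has $p_a=0$. Under plurality it has $X=0$ always, so $D_k(e_1)\le|\mathcal T|-\frac12+o(1)$. Every other rule has $N_{ab}>0$ for all pairs, so it has $D_k\ge|\mathcal T|-o(1)$, uniformly. Plurality alone is picked.

Otherwise $N_{ab}(s)>0$ for all rules and all pairs in $\mathcal T$. Put $U(s)=\sum_{\mathcal T}N_{ab}(s)^{-1/2}$. Then
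\[
D_k(s)\ge|\mathcal T|-(1+o(1))\,U(s)/\sqrt{2\pi k},
\]
with equality for approval rules. The function $U$ takes finitely many values. If $s$ is not an approval rule, let $t$ be its last position of positive weight, so that $0<s_t<1$. Every voter counted in $N_{ab}$ for $t$-approval is also counted for $s$, and so are the voters who put the pair in positions $1$ and $t$. Hence $t$-approval has strictly larger $U$.

For $t$-approval, $N_{ab}=2(m-t)(p+(t-1)r)$. On $[1,m-1]$, this is positive and either strictly concave or linear and nonconstant. So $U$ is strictly convex in $t$, and it can be maximal only at $t=1$ or $t=m-1$. There $N_{ab}$ equals $2\,m!\,p_a$ and $2\,m!\,(n-p_a)/(m-1)$, respectively, which gives the stated comparison.
\end{proof}

\end{document}
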